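\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Every sufficiently large integer is the chromatic number of a cube-like graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Cayley graphs of the groups $\Z_2^n$ are known as cube-like graphs. Their
chromatic numbers were once believed to be powers of two. Payan refuted this, but he
also showed that the value $3$ never occurs, and the set of values that do occur has
remained undetermined. We prove that this set misses only finitely many positive
integers: for every $k\geq 10^{15}$ there is a cube-like graph with chromatic number
exactly $k$. The graph has fractional chromatic number greater than $k-1$, and its
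order can be taken to be polynomial in $k$.
\end{abstract}

\section{Introduction}

A graph is \emph{cube-like} if its vertex set is an elementary abelian $2$-group and
the adjacency of two vertices depends only on their sum. Hypercubes and their powers
are the standard examples. The set of integers that occur as chromatic numbers of
cube-like graphs is called their \emph{chromatic spectrum}. Determining it is one of
the two main problems on coloring these graphs, the other being to find the chromatic
numbers of particular families; see \cite[Section~9.7]{JT95} and \cite{KO18}.

Every power of two is in the spectrum, because a complete graph of such an order is
cube-like. Payan \cite{P92} showed that $7$ is in the spectrum and that $3$ is not.
The latter result has been reproved and extended by Beaudou, Naserasr, and Tardif
\cite{BNT15}, Krebs and Sankar \cite{KS26}, and Enami and Matsushita \cite{EM26}. A few
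further values have been found one at a time. Brouwer \cite{B} records the value $6$,
and Kokkala and \"Osterg{\aa}rd \cite{KO18} obtained $13$ by a computer search in the
square of the $8$-cube. Whether $5$ occurs is open \cite{B,KS26}. For large values,
the strongest information we know of comes from \"Osterg{\aa}rd's theorem \cite{O04}
that the square of the $n$-cube has chromatic number $(1+o(1))n$. It implies that the
ratio of consecutive members of the spectrum tends to $1$. This leaves open whether
there are infinitely many gaps like Payan's, and even whether the spectrum has
positive density.

We shall prove that \emph{every integer $k\geq 10^{15}$ is the chromatic number of a
cube-like graph} (Theorem~\ref{thm:main}). This determines the spectrum up to finitely
many values. The remaining small values, among them $5$, are not decided here.

The difficulty is that a lower bound and a coloring must agree exactly. A compression
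argument gives a cube-like graph $X$ whose independence ratio is prescribed with high
precision, but it gives no control over colorings of $X$. We therefore build a larger
cube-like graph $\Gamma$, whose independence ratio is that of $X$ divided by a power
of two. A color class of $\Gamma$ may use different translates of a maximum
independent set of $X$ in different places, so that $k$ colors give access to far more
than $k$ translates. When these are chosen at random, they cover $X$ so evenly that
the total loss is less than one color.

Section~\ref{sec:anticodes} contains definitions and the construction of $X$. The
graph $\Gamma$ is defined in Section~\ref{sec:graph}, where its independence number
is also found. A coloring procedure is described in Section~\ref{sec:algorithm} and
analyzed in Section~\ref{sec:counting}, and the main theorem follows in
Section~\ref{sec:results}. In Section~\ref{sec:order}, the order of the graphs is
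brought down to a polynomial in $k$.

\section{Anticodes and independent sets}
\label{sec:anticodes}

We write $\alpha(X)$, $\chi(X)$, and $\chi_f(X)$ for the independence number, the
chromatic number, and the fractional chromatic number of a graph $X$. The
\emph{independence ratio} $\theta(X)$ is $\alpha(X)$ divided by the number of
vertices. A cube-like graph is vertex-transitive, so \cite[Section~7.5]{GR01}
\begin{equation}
\label{eq:lower}
\chi(X)\geq\chi_f(X)=1/\theta(X).
\end{equation}

A word in $\Z_2^n$ is identified with its support, its \emph{weight} is the size of
the support, and $e_i$ is the word with support $\{i\}$. A set of words is a
\emph{down-set} if it is closed under taking subsets. For a nonempty down-set
$D\subseteq\Z_2^n$, let $X_D$ be the cube-like graph on $\Z_2^n$ in which $x$ and $y$
are adjacent when $x+y\notin D$. If $D$ is a Hamming ball, then $X_D$ is the
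complement of a power of the $n$-cube, and its independent sets are the
\emph{anticodes} of a given diameter. The following lemma is the compression argument
that Kleitman \cite{K66} used for anticodes.

\begin{lem}
\label{lem:compress}
If $D$ is a nonempty down-set, then $X_D$ has a maximum independent set that is a
down-set.
\end{lem}
\begin{proof}
Choose a maximum independent set $A$ of least total weight, and suppose that it is not
a down-set. Then there is a coordinate $i$ such that some $x\in A$ has $x_i=1$ and
$x+e_i\notin A$. Replace every such $x$ by $x+e_i$. The resulting set $A'$ has the
same size as $A$ and smaller total weight.

Let $x',y'\in A'$ come from $x,y\in A$. If $x'_i=y'_i$, then $x'+y'\subseteq x+y$, so
$x'+y'\in D$. Otherwise we may assume that $x'_i=1$ and $y'_i=0$. Then $x'=x$ and
$x+e_i\in A$, and $x'+y'$ is either $x+y$ or $(x+e_i)+y$, both of which lie in $D$.
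Hence $A'$ is independent, a contradiction.
\end{proof}

For integers $1\leq w\leq n$, let $\pi(n,w)$ be the proportion of the words in
$\Z_2^n$ that have weight at most $(n-w)/2$. At most $w$ integers lie strictly between
$(n-w)/2$ and $(n+w)/2$, and every binomial coefficient $\binom nj$ is at most
$2^n/\sqrt n$. By symmetry,
\begin{equation}
\label{eq:ball}
\pi(n,w)\geq\frac12\left(1-\frac{w}{\sqrt n}\right).
\end{equation}

\begin{lem}
\label{lem:tune}
If\/ $1\leq w\leq n$ and $0<\beta\leq\pi(n,w)$, then there is a cube-like graph $X$ on
$\Z_2^n$ with
\[
\beta\leq\theta(X)<\beta+2^{-w}.
\]
\end{lem}
\begin{proof}
Start with the down-set $D$ of all words of weight at most $n-w$. The words of weight
at most $(n-w)/2$ form an independent set of $X_D$, so $\theta(X_D)\geq\beta$. Now
delete maximal words from $D$, one at a time, until only the zero word remains.

Consider the deletion of a maximal word $d$ from the current down-set $D$. Let $A$ be
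a maximum independent set of $X_D$ that is a down-set, and suppose that $x,y\in A$
and $x+y=d$. Since $y\setminus x\in A$, we have $x\cup y=x+(y\setminus x)\in D$. This
word contains $d$, so it equals $d$ by maximality. Removing all subsets of $d$ from
$A$ therefore leaves an independent set of $X_{D\setminus\{d\}}$. There are at most
$2^{n-w}$ such subsets, so the independence ratio drops by at most $2^{-w}$.

The final graph is complete and has independence ratio $2^{-n}\leq 2^{-w}$. Thus we
may take for $X$ the last graph in the sequence with independence ratio at least
$\beta$.
\end{proof}

By \eqref{eq:lower}, \eqref{eq:ball}, and Lemma~\ref{lem:tune}, the fractional
chromatic numbers of cube-like graphs are dense in $[2,\infty)$. The rest of the paper
passes from fractional to ordinary colorings.

\section{The graphs $\Gamma(X,b,m)$}
\label{sec:graph}

Let $X$ be a cube-like graph on $\Z_2^n$, let $b\geq 8$ and $m$ be powers of two, and
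put $q=64b$. Fix elementary abelian $2$-groups $F$, $R$, and $Z$ of orders $b$, $q$,
and $m$, respectively. The elements of $V=F^8$ are called \emph{points}, and those of
$U=R^8$ are called \emph{labels}. A \emph{line in direction} $i$ is a set of $b$
points that agree in all coordinates except the $i$th. There are $b^7$ lines in each
of the eight directions.

As $q\leq b^7$, there is a surjective homomorphism $\psi\colon F^7\to R$. Define
$\varphi\colon V\to F\times R$ by
\[
\varphi(v)=\bigl(v_1+\dots+v_8,\ \psi(v_2,\dots,v_8)\bigr).
\]
This homomorphism is surjective, so it takes each of its $bq$ values at $b^7/q$
points. It is also injective on every line.

A \emph{site} is a triple $(x,z,v)\in\Z_2^n\times Z\times V$, and it is said to lie
\emph{over} the point $v$. Two distinct sites $(x,z,v)$ and $(x',z',v')$ \emph{clash}
if $x$ and $x'$ are equal or adjacent in $X$. A set of sites no two of which clash has
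at most $\alpha(X)$ members.

The vertices of $\Gamma=\Gamma(X,b,m)$ are the pairs $(p,u)$, where $p$ is a site and
$u$ is a label. If $p$ lies over $v$ and $p'$ lies over $v'$, then $(p,u)$ and
$(p',u')$ are adjacent when at least one of the following holds.
\begin{enumerate}[label=(E\arabic*),leftmargin=*]
\item The sites $p$ and $p'$ clash, and $v=v'$.
\item The sites $p$ and $p'$ clash, $v$ and $v'$ differ in exactly one coordinate $i$,
and $u_j\neq u'_j$ for all $j\neq i$.
\item We have $\varphi(v)\neq\varphi(v')$, and $u_j\neq u'_j$ for all $j$.
\end{enumerate}
Each condition depends only on the sum of the two vertices in
$\Z_2^n\times Z\times V\times U$. Hence $\Gamma$ is a cube-like graph, of order
$2^nmb^8q^8$.

To find its independence number, we use a simple estimate of the Hilton--Milner type
\cite{HM67}. A \emph{star} is a set $S(i,a)=\{u\in U:u_i=a\}$. It has $q^7$ members,
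and for any given label,
\begin{equation}
\label{eq:star}
\begin{minipage}{0.8\textwidth}
at most $7q^6$ members of $S(i,a)$ agree with that label in some coordinate other than
the $i$th.
\end{minipage}
\end{equation}

\begin{lem}
\label{lem:star}
Let $\mathcal F$ and $\mathcal G$ be nonempty sets of labels such that every member of
$\mathcal F$ agrees with every member of $\mathcal G$ in at least one coordinate.
\begin{enumerate}[label=(\roman*)]
\item We have $|\mathcal F|\leq 8q^7$.
\item If a star contains more than $7q^6$ members of $\mathcal F$, then it contains
$\mathcal G$.
\item If $|\mathcal F|>56q^6$, then $\mathcal G$ is contained in a star.
\end{enumerate}
\end{lem}
\begin{proof}
For any $u\in\mathcal G$, the eight stars $S(i,u_i)$ cover $\mathcal F$, which gives
(i). By \eqref{eq:star}, a label outside a star agrees somewhere with at most $7q^6$
members of the star, which gives (ii). If $|\mathcal F|>56q^6$, then (ii) applies to
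one of the eight covering stars.
\end{proof}

\begin{thm}
\label{thm:alpha}
The independence ratio of\/ $\Gamma(X,b,m)$ is $\theta(X)/(mbq)$.
\end{thm}
\begin{proof}
Write $\alpha=\alpha(X)$. The assertion is that $\alpha(\Gamma)=\alpha b^7q^7$. If $A$
is a maximum independent set of $X$, then
$A\times\{0\}\times\varphi^{-1}(0)\times U$ is an independent set of that size.

Conversely, let $I$ be an independent set of $\Gamma$. For a site $p$, put
$I_p=\{u:(p,u)\in I\}$, and call $p$ \emph{occupied} if $I_p\neq\emptyset$. By (E1),
at most $\alpha$ occupied sites lie over each point. For $c\in F\times R$, let $U_c$
be the union of the sets $I_p$ for the sites $p$ over $\varphi^{-1}(c)$. Then
\begin{equation}
\label{eq:sum}
|I|\leq\frac{\alpha b^7}{q}\sum_c|U_c|.
\end{equation}
By (E3), if $c\neq c'$, then every label in $U_c$ agrees with every label in $U_{c'}$
in some coordinate. We distinguish three cases.

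\emph{Case 1: At most one of the sets $U_c$ is nonempty.} The sum in \eqref{eq:sum} is
at most $q^8$, as required.

\emph{Case 2: At least two of the sets $U_c$ are nonempty, and at most one has more
than $56q^6$ members.} By Lemma~\ref{lem:star}(i), the sum in \eqref{eq:sum} is at
most
\[
8q^7+bq\cdot 56q^6\leq 64bq^7=q^8.
\]

\emph{Case 3: Two of the sets, $U_{c_1}$ and $U_{c_2}$, have more than $56q^6$
members.} By Lemma~\ref{lem:star}(iii), the union of the sets $U_c$ with $c\neq c_1$
lies in a star $S(i,a)$. In particular $U_{c_2}\subseteq S(i,a)$, and
Lemma~\ref{lem:star}(ii) shows that $U_{c_1}\subseteq S(i,a)$ as well. Thus
$I_p\subseteq S(i,a)$ for every site $p$.

Fix a line $\ell$ in direction $i$, and consider only the sites over $\ell$. Call an
occupied site $p$ \emph{heavy} if $|I_p|>7q^6$, and \emph{light} otherwise. We claim
that a heavy site $p$ clashes with no occupied site $p'$. If the two lie over the same
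point, this follows from (E1). If they lie over different points and clash, choose
$u'\in I_{p'}$. By (E2), every label in $I_p$ agrees with $u'$ in a coordinate other
than the $i$th, and \eqref{eq:star} gives the contradiction $|I_p|\leq 7q^6$.

Let $f$ be the number of heavy sites. For each $v\in\ell$, the heavy sites and the
light sites over $v$ together form a set without clashes. So $f\leq\alpha$, and at
most $\alpha-f$ light sites lie over $v$. As $7b\leq q$, the number of vertices of $I$
with a site over $\ell$ is at most
\[
fq^7+b(\alpha-f)\cdot 7q^6\leq\alpha q^7.
\]
Summing over the $b^7$ lines in direction $i$ completes the proof.
\end{proof}

\section{Coloring the graphs}
\label{sec:coloring}

\subsection{Algorithm}
\label{sec:algorithm}

Let $k$ be the desired number of colors, and write
\[
k=8hq+r,\qquad 0\leq r<8q.
\]
Since $b\geq 8$, we can fix a set $C\subseteq F\times R$ with $|C|=r$. The $k$ colors
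are the triples $(i,j,a)$ with $1\leq i\leq 8$, $1\leq j\leq h$, and $a\in R$,
together with the elements of $C$.

We distribute the colors by means of \emph{tokens}, each of which has a set of points
as its \emph{scope}. For every line $\ell$ there are $h$ \emph{line tokens}
$(\ell,1),\dots,(\ell,h)$, with scope $\ell$. For every point $v$ with
$\varphi(v)\in C$ there is one \emph{point token}, with scope $\{v\}$. The total
number of tokens is
\begin{equation}
\label{eq:tokens}
8hb^7+\frac{rb^7}{q}=\frac{kb^7}{q}.
\end{equation}
The coloring is produced in three steps.
\begin{enumerate}
\item Fix a maximum independent set $A$ of $X$, and choose a translate $A_\tau$ of $A$
for every token $\tau$. Call $\tau$ \emph{active at} $x$ if $x\in A_\tau$.
\item For each $x\in\Z_2^n$, assign distinct tokens to the $mb^8$ sites $(x,z,v)$, in
such a way that the token of $(x,z,v)$ is active at $x$ and has $v$ in its scope.
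\item If a site $p$ has received a line token $(\ell,j)$, where $\ell$ has direction
$i$, give each vertex $(p,u)$ the color $(i,j,u_i)$. If $p$ has received the point
token of $v$, give each vertex $(p,u)$ the color $\varphi(v)$.
\end{enumerate}

\begin{lem}
\label{lem:proper}
If Step~2 can be carried out, then the resulting $k$-coloring of\/ $\Gamma$ is proper.
\end{lem}
\begin{proof}
First note that two clashing sites never receive the same token $\tau$. Otherwise
their first components would both lie in the independent set $A_\tau$ and would
therefore be equal, contrary to Step~2.

Suppose that adjacent vertices $(p,u)$ and $(p',u')$ have the same color, and let $p$
and $p'$ lie over $v$ and $v'$. If the color is $(i,j,a)$, then $u_i=u'_i$. The edge
is then of type (E1), or of type (E2) with the same coordinate $i$. In both cases $p$
and $p'$ clash, and $v$ and $v'$ lie on one line $\ell$ in direction $i$. So both
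sites have received $(\ell,j)$, a contradiction.

If the color is in $C$, then $\varphi(v)=\varphi(v')$. This excludes (E3), and it
excludes (E2) because $\varphi$ is injective on lines. Hence $p$ and $p'$ clash and
$v=v'$. Both sites have received the point token of $v$, again a contradiction.
\end{proof}

\subsection{Counting tokens}
\label{sec:counting}

Step~2 is a matching problem. A similar use of Hall's theorem, matching the points of
a box to lines through them, appears in the hat guessing game on complete graphs
\cite{KLR20}. Here the number of active tokens varies from line to line, and the total
surplus is very small. The next lemma shows that a total count suffices as long as the
local variation is moderate.

\begin{lem}
\label{lem:hall}
Let $x\in\Z_2^n$ and $\lambda\geq 18$. Suppose that
\begin{enumerate}[label=(\roman*)]
\item every line has between $\frac{17}{18}\lambda b$ and $\frac{19}{18}\lambda b$
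line tokens that are active at $x$, and
\item at least $mb^8$ tokens are active at $x$.
\end{enumerate}
Then Step~2 can be carried out for $x$.
\end{lem}
\begin{proof}
For a point $v$, let $a_0(v)\in\{0,1\}$ be the number of active point tokens with
scope $\{v\}$. For $1\leq i\leq 8$, let $a_i(v)$ be $1/b$ times the number of active
line tokens of the line through $v$ in direction $i$. Put $g_0=a_0+a_1+\dots+a_8$.
The sum of $g_0$ over $V$ is the number of active tokens. By (i), all values of $g_0$
lie in an interval $J$ of length $1+8\lambda/9$.

For $1\leq i\leq 8$, let $g_i(v)$ be the average of $g_{i-1}$ over the line through
$v$ in direction $i$. All these functions take their values in $J$. The function $g_8$
is constant and equal to the mean of $g_0$, so $g_8\geq m$ by (ii). Define
\[
y_i=a_i-g_{i-1}+g_i,\qquad 1\leq i\leq 8.
\]
These functions have three properties. First, they are nonnegative, since
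\[
y_i\geq\frac{17\lambda}{18}-1-\frac{8\lambda}{9}=\frac{\lambda}{18}-1\geq 0.
\]
Second, $g_{i-1}$ and $g_i$ have the same sum over a line in direction $i$, so the sum
of $y_i$ over such a line is the number of its active line tokens. Third,
\[
a_0+y_1+\dots+y_8=g_0-(g_0-g_8)=g_8\geq m.
\]

Consider any set of sites with first component $x$, and let $P$ be the set of points
over which they lie. The number of these sites is at most
\[
m|P|\leq\sum_{v\in P}a_0(v)+\sum_{i=1}^8\sum_{v\in P}y_i(v).
\]
By the first two properties, the right-hand side is at most the number of active
tokens whose scope meets $P$. Hall's marriage theorem gives the required assignment.
\end{proof}

We now choose the translates at random. We use the Chernoff bounds
\cite[Theorem~2.1 and Corollary~2.3]{JLR00}: if $Y$ is a binomial random variable with
mean $\mu$ and $0<\delta<1$, then
\begin{equation}
\label{eq:chernoff}
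\Pr\bigl[|Y-\mu|\geq\delta\mu\bigr]\leq 2e^{-\delta^2\mu/3},\qquad
\Pr\bigl[Y\leq(1-\delta)\mu\bigr]\leq e^{-\delta^2\mu/2}.
\end{equation}

\begin{thm}
\label{thm:exact}
Let $X$ be a cube-like graph on $\Z_2^n$, let $b\geq 8$ and $m\geq 256$ be powers of
two, and put $q=64b$. Let $k\geq 2$ be an integer such that
\begin{equation}
\label{eq:window}
\frac{mbq}{k-1/2}\leq\theta(X)<\frac{mbq}{k-1}
\end{equation}
and
\begin{equation}
\label{eq:size}
21\log_2 b\leq n\leq\min\left\{\frac{mb}{9000},\ \frac{mb^8}{8k^2}\right\}.
\end{equation}
Then $\Gamma=\Gamma(X,b,m)$ satisfies $k-1<\chi_f(\Gamma)\leq\chi(\Gamma)=k$.
\end{thm}
\begin{proof}
Write $\theta=\theta(X)$. By \eqref{eq:lower}, Theorem~\ref{thm:alpha}, and
\eqref{eq:window},
\[
\chi(\Gamma)\geq\chi_f(\Gamma)=mbq/\theta>k-1.
\]
It remains to find a proper $k$-coloring.

Since $\theta\leq 1$, we have $k\geq mbq\geq 72q$, and so
$h=\lfloor k/(8q)\rfloor\geq k/(9q)$. Put $\lambda=\theta h/b$. As $\theta\geq mbq/k$,
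it follows that $\lambda\geq m/9\geq 18$.

In Step~1, let $A_\tau=A+t_\tau$, where the words $t_\tau\in\Z_2^n$ are chosen
uniformly and independently. For a fixed $x$, the tokens are then active at $x$
independently, each with probability $\theta$. We estimate the probability that the
conditions of Lemma~\ref{lem:hall} fail at $x$.

The number of active line tokens of a given line is binomial with mean
$\theta h=\lambda b\geq mb/9$. By \eqref{eq:chernoff} with $\delta=1/18$, condition
(i) fails for this line with probability at most
\[
2\exp\left(-\frac{mb}{9\cdot 3\cdot 18^2}\right)
=2\exp\left(-\frac{mb}{8748}\right)\leq 2e^{-n}.
\]
By \eqref{eq:tokens}, the total number of active tokens is binomial with mean
$\mu=\theta kb^7/q$, and \eqref{eq:window} gives $(1-\frac{1}{2k})\mu\geq mb^8$. By
\eqref{eq:chernoff} with $\delta=1/(2k)$, condition (ii) fails with probability at
most
\[
\exp\left(-\frac{\mu}{8k^2}\right)\leq\exp\left(-\frac{mb^8}{8k^2}\right)\leq e^{-n}.
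\]

There are $2^n$ choices of $x$ and $8b^7$ lines, so the probability of any failure is
at most $(16b^7+1)(2/e)^n$. Since $(e/2)^{21}>2^9$, the lower bound in \eqref{eq:size}
gives $(e/2)^n>b^9>16b^7+1$. Some choice of translates therefore satisfies the
conditions of Lemma~\ref{lem:hall} for every $x$, and Lemma~\ref{lem:proper} yields
the coloring.
\end{proof}

\subsection{Results}
\label{sec:results}

It remains to choose the parameters. We have not tried to minimize the constant in the
following theorem.

\begin{thm}
\label{thm:main}
For every integer $k\geq 10^{15}$ there is a cube-like graph $\Gamma$ with
$\chi(\Gamma)=k$ and $\chi_f(\Gamma)>k-1$. In particular, the chromatic spectrum of
cube-like graphs contains all but finitely many positive integers.
\end{thm}
\begin{proof}
Define the integer $t$ by $2^t<k\leq 2^{t+1}$, so that $t\geq 49$. Put
\[
s=\lfloor t/3\rfloor-3,\qquad b=2^s,\qquad m=2^{t-2s-8},\qquad w=t+5,\qquad n=4w^2.
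\]
Then $(t-11)/3\leq s\leq(t-9)/3$, so $b\geq 8$ and $m\geq 2^{t/3-2}\geq 256$. With
$q=64b$ we have $mbq=2^{t-2}$.

Let $\beta=mbq/(k-1/2)$. By \eqref{eq:ball}, $\beta<1/4\leq\pi(n,w)$. Moreover,
\[
\frac{mbq}{k-1}-\beta=\frac{mbq}{2(k-1)(k-1/2)}>\frac{2^{t-2}}{2\cdot 2^{2t+2}}=2^{-w}.
\]
Lemma~\ref{lem:tune} thus gives a cube-like graph $X$ on $\Z_2^n$ that satisfies
\eqref{eq:window}.

The lower bound in \eqref{eq:size} is clear. For the upper bound, we have
\[
\frac{mb}{9000}=\frac{2^{t-s-8}}{9000}\geq\frac{2^{2t/3-5}}{9000},\qquad
\frac{mb^8}{8k^2}\geq 2^{6s-t-13}\geq 2^{t-35}.
\]
For $t=49$, both right-hand sides exceed $14000$, whereas $n=11664$. When $t$ is
increased by $1$, both grow by a factor of at least $2^{2/3}$, whereas $n=4(t+5)^2$
grows by a factor of less than $1.04$. So \eqref{eq:size} holds for all $t\geq 49$,
and Theorem~\ref{thm:exact} applies.
\end{proof}

\section{Reducing the order}
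\label{sec:order}

The graph just constructed is a Cayley graph of $\Z_2^N$ with $N=O(\log^2k)$. Any
$k$-chromatic Cayley graph of $\Z_2^N$ has $N\geq\log_2k$. This bound can be attained
up to a constant factor by taking $X$ with a smaller independence ratio.

\begin{thm}
\label{thm:order}
For every sufficiently large $k$, the graph in Theorem~\ref{thm:main} can be chosen to
have at most $k^{16}$ vertices.
\end{thm}
\begin{proof}
Define the integer $s$ by $k\leq 2^{4s}<16k$, and put
\[
b=m=2^s,\qquad q=64b,\qquad w=5s,\qquad n=45s.
\]
Then $\beta=mbq/(k-1/2)$ is less than $2^{11-s}$. Let $H$ denote the binary entropy
function. As $45(1-H(4/9))<0.41$, the standard estimate for a binomial coefficient
gives
\[
\pi(n,w)\geq 2^{-45s}\binom{45s}{20s}\geq\frac{2^{-45s(1-H(4/9))}}{45s+1}
\geq\frac{2^{-0.41s}}{45s+1},
\]
which exceeds $\beta$ for large $s$. The interval in \eqref{eq:window} has length
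greater than $mbq/(2k^2)\geq 32b^{-5}>2^{-w}$, so Lemma~\ref{lem:tune} gives a graph
$X$ that satisfies \eqref{eq:window}. Condition \eqref{eq:size} holds for large $s$,
because $mb=2^{2s}$ and $mb^8/(8k^2)\geq 2^{s-3}$. By Theorem~\ref{thm:exact},
$\Gamma(X,b,m)$ has the required chromatic and fractional chromatic numbers. Its order
is
\[
2^nmb^8q^8=2^{48}b^{62}<2^{48}(16k)^{31/2},
\]
which is at most $k^{16}$ for large $k$.
\end{proof}

A disjoint union of two copies of a cube-like graph is cube-like. Consequently, for
all sufficiently large $N$, the single group $\Z_2^N$ has a Cayley graph of chromatic
number $k$ for every integer $k$ with $10^{15}\leq k\leq 2^{N/16}$.

The method needs many tokens on every line, and so it does not reach small values of
$k$. Whether $3$ is the only gap in the spectrum remains open.

\end{document}
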